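\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Exp{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}

\title{An exact criterion for directional transience\\ of non-homogeneous random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP$ be an arbitrary set of probability laws on the line. We give a necessary and sufficient condition for every adapted process whose increments have conditional laws in $\PP$ to tend to $+\infty$. No moment or regularity assumption is made. The result contains the transience theorem of Hryniv, MacPhee, Menshikov and Wade, and for a single law it is Erickson's test. When the condition fails there is a counterexample with independent increments and, for non-degenerate $\PP$, one that is a time-homogeneous Markov chain. We also obtain upper and lower bounds on worst-case return probabilities, exact moment criteria for first passage times and (uniformly over processes) last exit times, and the optimal rate of escape under a power-law bound. A local form of the criterion classifies walks whose left tail exponent approaches their right tail exponent at infinity.
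\end{abstract}

\section{Introduction}
\label{sec:intro}

For sums $S_t$ of independent copies of a random variable $\xi$, it is known exactly when $S_t\to+\infty$ a.s. If $\xi$ is integrable, the condition is $\Exp\xi>0$. If $\Exp|\xi|=\infty$, Erickson \cite{eric}, building on work of Kesten \cite{kesten}, showed that it is
\begin{equation}
\label{erickson}
\int_{[1,\infty)}\frac{y}{\Exp[\xi^+\wedge y]}\,\Pr[\xi^-\in\ud y]<\infty .
\end{equation}
Kesten and Maller \cite{km} found the corresponding criteria for moments of first passage and last exit times. Denisov, Foss and Korshunov \cite{dfk} estimated the tail of the all-time extremum.

Less is known when the law of a step may depend on the past. Consider a real process $(X_t)_{t\in\Z^+}$ with $X_0=0$, adapted to $(\F_t)$, and put $\Delta_t:=X_{t+1}-X_t$. Hryniv, MacPhee, Menshikov and Wade \cite[Theorem 2.1]{hmmw} proved that $X_t\to+\infty$ a.s.\ if, for some $\alpha\in(0,1)$, $\beta>\alpha$ and positive constants $c,C,y_0$, and for all $t$, a.s.,
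\begin{align}
\label{halpha}
\Exp[\Delta_t^+\1\{\Delta_t^+\le y\}\mid\F_t]&\ge cy^{1-\alpha}\qquad(y\ge y_0),\\
\label{hbeta}
\Exp[(\Delta_t^-)^\beta\mid\F_t]&\le C .
\end{align}
An account of this theory is in \cite[Chapter 5]{mpw}, and tail exponents in $(1,2)$ are treated in \cite{gmpw}. Foss and Denisov \cite{fd,df} gave sufficient conditions for transience of general Markov chains, with examples showing that these are close to necessary. Exact criteria are available for walks modulated by a positive recurrent Markov chain \cite{ab}. For a family of possible step laws, Zhang \cite{zhang} characterized the strong law with a finite limit, in the language of sublinear expectations. His condition involves integrability of the upper envelope of the tails, which excludes (\ref{halpha}).

Here we replace (\ref{halpha}) and (\ref{hbeta}) by the requirement that the conditional law of $\Delta_t$ lie in a given set $\PP$, and we determine all sets $\PP$ for which the conclusion holds (Theorem \ref{main}). It is not enough that the laws in $\PP$ satisfy (\ref{halpha}) and have uniformly bounded integrals (\ref{erickson}). What is needed is a single finite measure that compares the left tail of each law with its own right tail. There is a least such measure, and it also governs the probability of a late or deep return (Theorems \ref{twosided} and \ref{last}).

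In the setting of (\ref{halpha}) the results are explicit. A bounded conditional moment of $\psi(\Delta_t^-)$ can replace (\ref{hbeta}) if and only if $\int^\infty y^{\alpha-1}\psi(y)^{-1}\ud y<\infty$. The rate of escape is at least of order $t^{1/\alpha}(\log\log t)^{-(1-\alpha)/\alpha}$, and we find the best constant; the bound in \cite[Theorem 2.3]{hmmw} is $t^{1/\alpha}(\log t)^{-(1/\alpha)-\eps}$. Under (\ref{hbeta}), first passage times have a finite moment of the critical order $\beta/\alpha$, which is not covered by \cite[Theorem 2.4]{hmmw}. Finally, if the right tail has exponent $\alpha$ and the left tail at position $x$ has exponent $\alpha+\kappa\log\log x/\log x$, then $X_t\to+\infty$ exactly when $\kappa>1$.

\section{Main results}
\label{sec:results}

Fix a non-empty set $\PP$ of probability laws on $\R$. Let $\mu_t$ be the regular conditional law of $\Delta_t$ given $\F_t$. We call $X$ a \emph{$\PP$-walk} if $\mu_t\in\PP$ for all $t$, outside a null set. A \emph{$\PP$-sum} is a sequence of partial sums of independent variables whose laws belong to $\PP$. For a law $\mu$, a variable $\xi$ with that law, and $y>0$, set
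\[
m_\mu^\pm(y):=\Exp_\mu[\xi^\pm\wedge y],\qquad h_\mu(y):=\frac{m^+_\mu(y)}{y},\qquad G_\mu(y):=\Pr_\mu[\xi\le-y],
\]
and define
\[
m(y):=\inf_{\mu\in\PP}m_\mu^+(y),\qquad h(y):=\frac{m(y)}{y},\qquad U(y):=\frac1{h(y)} .
\]
A finite measure $\rho$ on $[1,\infty)$ is \emph{admissible} if, for all $\mu\in\PP$ and all $y\ge1$,
\begin{equation}
\label{adm}
G_\mu(y)\le\int_{[y,\infty)}h_\mu(z)\,\rho(\ud z).
\end{equation}
Our two conditions are the following.
\begin{itemize}
\item[(D)] $\displaystyle\liminf_{y\to\infty}\,\inf_{\mu\in\PP}\big(m^+_\mu(y)-m^-_\mu(y)\big)>0$.
\item[(E)] There exists an admissible measure.
\end{itemize}
If $m(y)\to\infty$, as under (\ref{halpha}), then (E) implies (D); see Lemma \ref{basic}.

\begin{theo}
\label{main}
For any $\PP$, the following are equivalent.
\begin{itemize}
\item[(a)] Every $\PP$-walk tends to $+\infty$ a.s.
\item[(b)] Every $\PP$-sum tends to $+\infty$ a.s.
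\item[(c)] Conditions (D) and (E) hold.
\end{itemize}
If
\begin{equation}
\label{nondeg}
\inf_{\mu\in\PP}\Exp_\mu[|\xi|\wedge1]>0
\end{equation}
and (c) fails, then there is a $\PP$-walk that is a time-homogeneous Markov chain on $\R$ and a.s.\ visits $(-\infty,0]$ infinitely often.
\end{theo}

Under (E), put
\[
J(y):=\inf\{\rho[y,\infty):\rho\text{ admissible}\},\qquad y\ge1 .
\]
Lemma \ref{basic} shows that $J(y)=\rho_*[y,\infty)$ for an admissible measure $\rho_*$.

\begin{rmk}
\label{single}
Let $\PP=\{\mu\}$ with $\mu(0,\infty)>0$. The measure $U(y)\Pr_\mu[\xi^-\in\ud y]$ gives equality in (\ref{adm}). By Lemma \ref{basic}(i) with $\phi=U\1_{[y,\infty)}$, its tail is at most that of any admissible measure. Hence (E) is exactly (\ref{erickson}), and this measure is $\rho_*$. Explicit tests for larger families are in Section \ref{sec:appl}.
\end{rmk}

Lemma \ref{basic} also shows that, under (D) and (E), there are $\theta\in(0,1/8]$ and $a\ge1$ such that, for all $\mu\in\PP$ and $y\ge a$,
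\begin{equation}
\label{drift}
m^-_\mu(y)\le(1-4\theta)\,m^+_\mu(y).
\end{equation}
For a process that reaches high levels, it suffices to have (\ref{adm}) and (\ref{drift}) at one scale, proportional to the current position. The next theorem thus applies even if none of the laws $\mu_t$ satisfies (\ref{erickson}).

\begin{theo}
\label{local}
Let $X$ be any adapted process, let $\theta\in(0,1/8]$ and $a\ge1$, and let $\rho$ be a finite measure on $[1,\infty)$. Suppose that for all $t$, a.s.\ on $\{\theta X_t\ge a\}$, the inequalities (\ref{adm}) and (\ref{drift}) hold for $\mu=\mu_t$ and $y=\theta X_t$. Then $X_t\to+\infty$ a.s.\ on $\{\sup_tX_t=\infty\}$.
\end{theo}

To quantify Theorem \ref{main}, define for $t\in\Z^+$ and $x\in\R$
\[
Q(t,x):=\sup\Pr[X_s\le x\text{ for some }s\ge t],
\]
the supremum being over all $\PP$-walks.

\begin{theo}
\label{twosided}
Suppose that (D) and (E) hold, and take $\theta,a$ as in (\ref{drift}). For every admissible $\rho$, in particular for $\rho_*$,
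\begin{equation}
\label{upper}
Q(t,x)\le w(a)+\frac4{\theta^2}\int_{(a,\infty)}w(y)\,\rho(\ud y),\qquad
w(y):=\exp\Big(\frac{\theta x}{y}-\frac{\theta^2t}{U(y)}\Big).
\end{equation}
Conversely,
\begin{equation}
\label{lower}
Q(t,x)\ge\frac{J(y)\wedge1}{20}\qquad\text{whenever }y\ge2\vee6x^-\text{ and }U(y)\ge24t .
\end{equation}
In particular, if $0<J(y)\le KJ(2y)$ for some $K$ and all $y\ge1$, then $Q(0,-x)\asymp J(x)$ as $x\to\infty$.
\end{theo}

The next result concerns the rate of escape. Write $Y_t:=\sum_{s<t}\Delta_s^+$.

\begin{theo}
\label{speed}
Suppose that (E) holds and $m(y)\to\infty$. Then every $\PP$-walk satisfies $X_t/Y_t\to1$ a.s. If also $\liminf_{y\to\infty}y^{\alpha-1}m(y)\ge c>0$ for some $\alpha\in(0,1)$, then a.s.
\begin{equation}
\label{lil}
\liminf_{t\to\infty}\frac{X_t}{t^{1/\alpha}(\log\log t)^{-(1-\alpha)/\alpha}}
\ge\alpha(1-\alpha)^{(1-\alpha)/\alpha}\big(c\,\Gamma(2-\alpha)\big)^{1/\alpha}.
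\end{equation}
\end{theo}

\begin{rmk}
The constant is optimal. The positive stable law with Laplace transform $\exp(-c\,\Gamma(2-\alpha)u^\alpha)$ has $m(y)\sim cy^{1-\alpha}$. For the corresponding i.i.d.\ sums, (\ref{lil}) holds with equality by Fristedt's law of the iterated logarithm; see \cite{fristedt} and \cite[\S III.4]{bertoin}.
\end{rmk}

Finally, consider the first passage time $\tau_x:=\inf\{t:X_t\ge x\}$ and the last exit time $\lambda_x:=\sup\{t:X_t\le x\}$, where $\sup\emptyset:=0$.

\begin{theo}
\label{first}
Suppose that (D) holds and $p>1$. Then $\Exp[\tau_x^p]<\infty$ for every $\PP$-walk and every $x$ if and only if
\begin{equation}
\label{Kp}
K:=\sup_{\mu\in\PP}\Exp_\mu[U(\xi^-)^p;\,\xi^-\ge1]<\infty .
\end{equation}
\end{theo}

\begin{theo}
\label{last}
Suppose that (D) and (E) hold, and let $p>0$ and $x\in\R$. Then, with the supremum over all $\PP$-walks,
\[
\sum_{t\ge1}t^{p-1}\sup\Pr[\lambda_x\ge t]<\infty\quad\text{if and only if}\quad\int U^p\,\ud\rho_*<\infty .
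\]
In that case $\Exp[\lambda_x^p]$ is bounded over all $\PP$-walks.
\end{theo}

For a single law, these two theorems reduce by Remark \ref{single} to criteria of Kesten and Maller \cite[Theorem 2.1]{km}. In Theorem \ref{last} the supremum is inside the sum. We do not claim that the condition is necessary for $\Exp[\lambda_x^p]$ to be finite for each walk separately.

Section \ref{sec:appl} contains applications. The theorems above are proved in Section \ref{sec:proofs}, and the applications in Section \ref{sec:proofs2}.

\section{Applications}
\label{sec:appl}

\subsection{Explicit integral tests}

\begin{cor}
\label{tests}
Suppose that (D) holds or that $m(y)\to\infty$. Each of the following implies (E), and hence that every $\PP$-walk tends to $+\infty$ a.s.
\begin{itemize}
\item[(i)] There is a measure $\nu$ on $[1,\infty)$ with $\int U\,\ud\nu<\infty$ and $G_\mu(y)\le\nu[y,\infty)$ for all $\mu\in\PP$ and $y\ge1$.
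\item[(ii)] $\displaystyle\int_1^\infty\sup_{\mu\in\PP}\frac{G_\mu(y)}{m^+_\mu(y)}\,\ud y<\infty$.
\end{itemize}
\end{cor}

We now return to the setting of \cite{hmmw}. Fix $\alpha\in(0,1)$ and consider the condition
\begin{equation}
\label{A}
\Exp[\Delta_t^+\wedge y\mid\F_t]\ge cy^{1-\alpha}\quad\text{a.s., for all $t$ and all }y\ge1 .
\end{equation}
After a change of $c$, this follows from (\ref{halpha}). It also follows from the lower tail bound assumed in \cite[Theorem 2.3]{hmmw}.

\begin{cor}
\label{power}
Let $\psi:[0,\infty)\to(0,\infty)$ be non-decreasing, and put $I_\psi:=\int_1^\infty y^{\alpha-1}\psi(y)^{-1}\ud y$.
\begin{itemize}
\item[(i)] If $I_\psi<\infty$, (\ref{A}) holds, and $\Exp[\psi(\Delta_t^-)\mid\F_t]\le C$ a.s.\ for all $t$, then $X_t\to+\infty$ a.s.\ and (\ref{lil}) holds.
\item[(ii)] If $I_\psi=\infty$, there is a time-homogeneous Markov chain that satisfies (\ref{halpha}) and $\Exp[\psi(\Delta_t^-)\mid\F_t]\le C$ for suitable constants, and a.s.\ visits $(-\infty,0]$ infinitely often.
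\item[(iii)] Under (\ref{A}) and (\ref{hbeta}) with $\beta>\alpha$, we have $\Exp[\tau_x^{\beta/\alpha}]<\infty$ for all $x$. Moreover, for some $C'$ and all $x\ge0$ and $t\in\Z^+$,
\[
\Pr[X_s\le-x\text{ for some }s\ge t]\le C'(1+x+t^{1/\alpha})^{\alpha-\beta}.
\]
In general neither the exponent $\beta/\alpha$ nor the order of this bound can be improved.
\end{itemize}
\end{cor}

For example, $\psi(y)=1+y^\alpha\log^\kappa(e+y)$ guarantees transience exactly when $\kappa>1$. For i.i.d.\ increments $\kappa=0$ is enough, by (\ref{erickson}).

\subsection{Walks with asymptotically equal tail exponents}

Theorem \ref{local} leads to a dichotomy for individual processes at the boundary $\beta=\alpha$.

\begin{cor}
\label{window}
Let $\alpha\in(0,1)$. Let $\beta:\R\to(\alpha,\infty)$ be non-increasing, with $x^{-\beta(x)}$ non-increasing for large $x$. Suppose that there are positive constants $c,C$ such that, for all $t$ and $y\ge1$, a.s.,
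\[
cy^{-\alpha}\le\Pr[\Delta_t\ge y\mid\F_t]\le Cy^{-\alpha},\qquad
cy^{-\beta(X_t)}\le\Pr[\Delta_t\le-y\mid\F_t]\le Cy^{-\beta(X_t)} .
\]
If $\int_1^\infty x^{\alpha-\beta(x)-1}\ud x<\infty$, then $X_t\to+\infty$ a.s. Otherwise, a.s., $\liminf X_t=-\infty$ and $\limsup X_t=+\infty$.
\end{cor}

\section{Proofs for Section \ref{sec:results}}
\label{sec:proofs}

\subsection{Overview}

Sufficiency in Theorem \ref{main} follows from (\ref{upper}). To prove that bound we use exponential supermartingales for truncated increments, as in the inequalities of Fuk and Nagaev \cite{fn}, but we let the largest negative jump select the truncation level. For necessity we obtain an admissible measure from linear programming duality. The programme is analogous to the truncated-mean relaxation of the stochastic knapsack problem in \cite{dgv}. The passage from sums to Markov chains follows the idea of Ornstein's construction of stationary strategies \cite{ornstein}. The proof of Theorem \ref{speed} ends with the Laplace transform argument for lower functions in \cite{fp}, and that of Theorem \ref{first} uses the good-$\lambda$ method \cite{burk}.

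\subsection{Preliminaries}

The functions $m_\mu^+$ and $m$ are nonnegative, concave and non-decreasing. The functions $h_\mu$ and $h$ are continuous and non-increasing on $(0,\infty)$, are at most $1$, and vanish at infinity. Either $m\equiv0$ or $m>0$ on $(0,\infty)$, and (D) implies the latter. In that case $U$ is continuous, non-decreasing and unbounded, and $U(y)/y$ is non-increasing. Thus $U$ is subadditive, with $U(0):=0$.

We write $h_t,m_t^\pm,G_t$ for the functions attached to $\mu_t$. Markov's inequality for $\sum_{s<t}(\Delta_s^+\wedge y)$ gives
\begin{equation}
\label{markov}
\Pr[Y_t\ge\eps y]\le\eps^{-1}\sum_{s<t}\Exp[h_s(y)],\qquad\eps\in(0,1].
\end{equation}

\begin{lm}
\label{basic}
Let $\rho$ be admissible, let $R(y):=\rho[y,\infty)$, and let $\mu\in\PP$.
\begin{itemize}
\item[(i)] For non-decreasing $\phi:[1,\infty)\to[0,\infty)$, we have $\Exp_\mu[\phi(\xi^-);\xi^-\ge1]\le\int\phi\,h_\mu\,\ud\rho$.
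\item[(ii)] For $1\le b\le y$, we have $m_\mu^-(y)\le m_\mu^-(b)+R(b)m_\mu^+(y)$. In particular, (D) holds if $m(y)\to\infty$.
\item[(iii)] If (D) holds, there are $\theta\in(0,1/8]$ and $a\ge1$, independent of $\mu$, such that (\ref{drift}) holds for $y\ge a$.
\item[(iv)] $J$ is the tail of an admissible measure.
\end{itemize}
\end{lm}

\begin{proof}
(i) For the indicator of a closed half-line this is (\ref{adm}). Open half-lines follow by taking limits, and general $\phi$ by integrating over level sets.

(ii) Apply (i) with $\phi(z)=(z\wedge y)\1\{z\ge b\}$, and note that $(z\wedge y)h_\mu(z)\le m_\mu^+(y)$ for all $z$. If $R(b)\le1/2$ we get $m^+_\mu(y)-m^-_\mu(y)\ge m(y)/2-b$, which gives the second assertion.

(iii) Choose $a\ge1$ and $c>0$ so that $R(a)\le1/4$ and $m^+_\mu(y)-m^-_\mu(y)\ge c$ for all $\mu\in\PP$ and $y\ge a$. If $m_\mu^+(y)\ge4a$, then (ii) gives $m^-_\mu(y)\le m^+_\mu(y)/2$. Otherwise $m_\mu^-(y)\le(1-c/(4a))m^+_\mu(y)$.

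(iv) An infimum of non-increasing left-continuous functions has both properties, and $J(\infty)=0$. So $J$ is the tail of a finite measure. Let $\kappa$ be the measure on $(1,\infty)$ with $\kappa(y,\infty)=h_\mu(y)$. By Fubini's theorem, (\ref{adm}) is equivalent to
\[
G_\mu(y)+\int_{(y,\infty)}R\,\ud\kappa\le h_\mu(y)R(y).
\]
Replace $R$ by $J\le R$ on the left, and then take the infimum over $\rho$ on the right.
\end{proof}

\subsection{Technical results}

The three lemmas of this subsection supply the converse statements. Put
\[
V(x):=\sup\Pr\Big[\min_{k\le n}S_k\le-x\Big],
\]
where the supremum is over all $n$ and all $\PP$-sums $S$.

\begin{lm}
\label{dual}
Suppose that $m>0$, $b\ge1$ and $V(b/2)<1/2$. Then there is an admissible $\rho$ with $\rho(b,\infty)\le L:=-4\log(1-2V(b/2))$.
\end{lm}

\begin{proof}
Take $\nu_1,\dots,\nu_n\in\PP$ and $b\le y_1\le\dots\le y_n$. We claim that for $s_1,\dots,s_n\ge0$,
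\begin{equation}
\label{lp}
\sum_{i\le j}s_ih_{\nu_i}(y_j)\le1\text{ for all }j\quad\Longrightarrow\quad\sum_is_iG_{\nu_i}(y_i)\le L .
\end{equation}
Run a walk in $n$ independent stages, where stage $i$ consists of a Poisson number, with mean $s_i/4$, of independent steps of law $\nu_i$. Let $\Sigma_j$ be the sum of the positive steps in the first $j$ stages. The hypothesis of (\ref{lp}) gives $\Exp[\Sigma_j\wedge y_j]\le y_j/4$, so $\Pr[\Sigma_j\le y_j/2]\ge1/2$.

Let $I$ be the least $i$ such that stage $i$ contains a step at most $-y_i$, with $I=\infty$ if there is none. By Poisson thinning, $I$ is independent of $(\Sigma_j)$. On $\{I<\infty,\ \Sigma_I\le y_I/2\}$ the walk ends stage $I$ at or below $-b/2$. Given the numbers of steps, the walk is an initial segment of a $\PP$-sum. Therefore
\[
V(b/2)\ge\tfrac12\Pr[I<\infty]=\tfrac12\Big(1-\exp\Big(-\tfrac14\sum_is_iG_{\nu_i}(y_i)\Big)\Big),
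\]
which proves (\ref{lp}).

By linear programming duality there are $r_j\ge0$ with $\sum_jr_j\le L$ and $\sum_{j\ge i}r_jh_{\nu_i}(y_j)\ge G_{\nu_i}(y_i)$ for all $i$. So $\sum_jr_j\delta_{y_j}$ satisfies (\ref{adm}) for each pair $(\nu_i,y_i)$.

The measures of mass at most $L$ on the compact space $[b,\infty]$ form a weakly compact set. For $\mu\in\PP$ and $y\ge b$, the function $h_\mu\1_{[y,\infty)}$, with value $0$ at $\infty$, is bounded and upper semicontinuous. Hence (\ref{adm}) defines a closed subset. We have just shown that these subsets have the finite intersection property, so one measure lies in all of them. Delete its mass at $\infty$ and add an atom of mass $1/h(b)$ at $b$. The atom ensures (\ref{adm}) for $1\le y\le b$.
\end{proof}

\begin{lm}
\label{fail}
If (\ref{nondeg}) holds and (D) or (E) fails, then some $\PP$-sum has $\inf_nS_n=-\infty$ a.s.
\end{lm}

\begin{proof}
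\emph{Case 1: $m\equiv0$.} Choose $\nu_n\in\PP$ with $\sum_nm^+_{\nu_n}(1)<\infty$. By (\ref{nondeg}), $\sum_nm_{\nu_n}^-(1)=\infty$. For independent steps with these laws, a.s.\ the positive parts have a finite sum and the negative parts an infinite one.

\emph{Case 2: $m>0$ and (E) fails.} By Lemma \ref{dual}, $V(x)\ge1/2$ for all $x$. We choose the step laws in finite blocks. Suppose that the first $k-1$ blocks contain $n$ steps, and take $z$ with $\Pr[S_n\le z]\ge1/2$. Append a block whose partial sums reach $(-\infty,-z-k]$ with probability at least $1/4$. The resulting sum has $\Pr[\inf_nS_n\le-k]\ge1/8$ for every $k$. Kolmogorov's zero--one law finishes this case.

\emph{Case 3: (E) holds and (D) fails.} Take $1\le y_k\to\infty$ and $\nu_k\in\PP$ with $m^+_{\nu_k}(y_k)-m^-_{\nu_k}(y_k)\le1/k$. Lemma \ref{basic}(ii), with $R(b)\le1/2$, shows that both sequences $m^\pm_{\nu_k}(y_k)$ are bounded by some $B$. So $(\nu_k)$ is tight, and we may suppose that $\nu_k\to\nu$ weakly. For each fixed $b\ge1$, Lemma \ref{basic}(ii) gives in the limit
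\[
m_\nu^\pm(b)\le B,\qquad m^+_\nu(b)-m^-_\nu(b)\le BR(b).
\]
Thus $\nu$ is integrable with mean at most $0$, and $\nu\ne\delta_0$ by (\ref{nondeg}). The i.i.d.\ walk with step law $\nu$ is therefore a.s.\ unbounded below.

By Skorokhod's representation theorem there are independent pairs $(\zeta_n,\zeta_n')$ such that $\zeta_n$ has one of the laws $\nu_k$, $\zeta'_n$ has law $\nu$, and $\Pr[|\zeta_n-\zeta_n'|>2^{-n}]\le2^{-n}$. Then $\sum_n|\zeta_n-\zeta'_n|<\infty$ a.s., so the partial sums of the $\zeta_n$ are as required.
\end{proof}

\begin{lm}
\label{chain}
If some $\PP$-sum has $\inf_nS_n=-\infty$ a.s., then some time-homogeneous Markov $\PP$-walk a.s.\ visits $(-\infty,0]$ infinitely often.
\end{lm}

\begin{proof}
We may assume that every law in $\PP$ charges $(0,\infty)$, since otherwise an i.i.d.\ walk will do. A \emph{rule} on a bounded interval $(l,r]$ is a Borel map from it to a finite subset of $\PP$, specifying the law of the next step. The finitely many laws all give mass at least $\delta$ to $[\delta,\infty)$, for some $\delta>0$. So the mean exit time from the interval is bounded over starting points. Call the rule \emph{good} if the probability of leaving to the left is bounded away from $0$ over starting points.

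\emph{Step 1. Given $l<z$ and $\eps\in(0,1)$, there are $r\ge z$ and a good rule on $(l,r]$ under which the chain leaves to the left with probability at least $1-\eps$ from every point of $(l,z]$.}

Choose $n$, and then $r\ge z$, such that
\[
\Pr\Big[\min_{k\le n}S_k\le l-z,\ \max_{k\le n}S_k\le r-z\Big]\ge1-\eps .
\]
Let $F$ be the set of the first $n$ step laws of $S$. Put $u_0:=\1_{(-\infty,l]}$. Let $u_{j+1}:=u_0$ outside $(l,r]$, and
\[
u_{j+1}(x):=\max_{\nu\in F}\int u_j(x+v)\,\nu(\ud v),\qquad x\in(l,r].
\]
Then $u_j$ increases to a Borel function $u$, which is a fixed point of this recursion. At $x$, use the first law in $F$ that attains the maximum for $u$. Under this rule, $u$ evaluated along the stopped chain is a bounded martingale. Hence $u(x)$ is the probability of leaving to the left.

By induction on $j$, $u_j(x)$ is at least the probability of leaving to the left within $j$ steps under any fixed sequence of laws from $F$. So $u\ge1-\eps$ on $(l,z]$. Some law in $F$ charges $(-\infty,0)$, and repeating that law shows that the rule is good.

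\emph{Step 2. Extension.} Step 1 gives a good rule on some $(0,r_1]$. Suppose that we have a rule on $(0,r_k]$ whose left exit probabilities are at least $q>0$, and put $\eps=q/(4k)$. The mean exit time is bounded and only finitely many laws are used. So there is $z\ge r_k+1$ such that the exit position exceeds $z$ with probability at most $\eps$, from any starting point. Extend the rule to $(0,r_{k+1}]$ by applying Step 1 with $l=r_k$.

Let $f$ be the supremum, over starting points in $(0,r_k]$, of the probability of leaving $(0,r_{k+1}]$ to the right. Apply the strong Markov property at the exit from $(0,r_k]$ and at the subsequent exit from $(r_k,r_{k+1}]$. This gives $f\le2\eps+(1-q)f$, so $f\le1/(2k)$. Since the rule on $(r_k,r_{k+1}]$ is good, the extended rule is good too.

These rules define a kernel on $(0,\infty)$. On $(-\infty,0]$ use any fixed law in $\PP$. The resulting chain hits $(-\infty,0]$ a.s.\ from every positive starting point, and hence visits it infinitely often.
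\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{twosided}]
Let $X$ be a $\PP$-walk. For $b\ge a$, let $\Delta_s^b$ be $\Delta_s$ clipped to $[-b,b]$, and put
\[
M_s^b:=\exp\Big(-\frac\theta b\sum_{r<s}\Delta_r^b+\theta^2s\,h(b)\Big).
\]
For $|u|\le1$ we have $e^{-\theta u}\le1-\theta u+\theta^2|u|$. By (\ref{drift}), the variable $u=\Delta_s^b/b$ satisfies $\Exp[u\mid\F_s]\ge4\theta h_s(b)$ and $\Exp[|u|\mid\F_s]\le2h_s(b)$. So $\Exp[e^{-\theta u}\mid\F_s]\le1-2\theta^2h_s(b)$. Since $h\le h_s$,
\[
\Exp[M^b_{s+1}\mid\F_s]\le M_s^be^{-\theta^2h_s(b)}\le M^b_s\big(1-\tfrac12\theta^2h_s(b)\big).
\]
Thus $M^b$ is a supermartingale, and summing over $s$ gives
\begin{equation}
\label{occ}
\sum_{s\ge0}\Exp[h_s(b)M_s^b]\le2\theta^{-2}.
\end{equation}

If $s\ge t$, $X_s\le x$ and $\Delta_r^-\le b$ for all $r<s$, then $\sum_{r<s}\Delta^b_r\le x$, and so $w(b)M_s^b\ge1$. Let $B_r$ be the event that $\Delta_r^->a$ and that, for some $s\ge t\vee(r+1)$, we have $X_s\le x$ and $\Delta_r^-=\max_{q<s}\Delta_q^-$. Then
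\begin{equation}
\label{cover}
\{X_s\le x\text{ for some }s\ge t\}\subseteq\Big\{\sup_sw(a)M_s^a\ge1\Big\}\cup\bigcup_{r\ge0}B_r .
\end{equation}
By the maximal inequality for nonnegative supermartingales, the first event on the right has probability at most $w(a)$. The same inequality from time $r+1$ shows that for each rational $b>a$, a.s.\ on $\{a<\Delta_r^-\le b\}$,
\[
\Pr[B_r\mid\F_{r+1}]\le w(b)M_{r+1}^b\le e^{\theta+\theta^2}w(b)M_r^b\le2w(b)M^b_r .
\]
Define $\phi_r(y):=\1\{y>a\}\inf_{b\ge y\vee a}w(b)M_r^b$. By continuity in $b$, the infimum may be taken over rationals. So $\phi_r$ is an $\F_r$-measurable non-decreasing function, and $\Pr[B_r\mid\F_{r+1}]\le2\phi_r(\Delta_r^-)$. Lemma \ref{basic}(i), applied to $\mu_r$, yields
\[
\Pr[B_r\mid\F_r]\le2\int\phi_r\,h_r\,\ud\rho\le2\int_{(a,\infty)}w(y)M_r^y\,h_r(y)\,\rho(\ud y).
\]
Take expectations and sum over $r$. With (\ref{occ}) and (\ref{cover}), this proves (\ref{upper}).

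Now let $y$ be as in (\ref{lower}). Lemma \ref{dual} with $b=2y/3$ gives
\[
V(y/3)\ge\tfrac12(1-e^{-J(y)/4})\ge\tfrac1{10}(J(y)\wedge1).
\]
Choose $\mu\in\PP$ with $h_\mu(y)\le2h(y)$, and begin with $t$ independent steps of law $\mu$. By (\ref{markov}), $\Pr[X_t\ge y/6]\le12t\,h(y)\le1/2$. Continue with an independent $\PP$-sum that nearly attains $V(y/3)$. Since $-y/6\le x$, we get $Q(t,x)\ge V(y/3)/2$, and (\ref{lower}) follows.

For the last assertion, (\ref{lower}) gives $Q(0,-x)\ge J(6x)/20\ge K^{-3}J(x)/20$ for large $x$. Splitting at the points $2^{-k}x$, we have
\[
\int e^{-\theta x/y}\rho_*(\ud y)\le J(x)\Big(1+\sum_{k\ge0}K^{k+1}e^{-\theta2^k}\Big).
\]
Finally $e^{-\theta x/a}=o(J(x))$, because $J$ decays at most polynomially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (c) and fix $x$. As $t\to\infty$, the function $w$ in (\ref{upper}) tends to $0$ pointwise and boundedly on $[a,\infty)$. Hence $Q(t,x)\to0$, which gives (a). Clearly (a) implies (b).

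Assume (b). Then (\ref{nondeg}) holds, since otherwise we could choose step laws with $\sum_n\Exp[|\xi_n|\wedge1]<\infty$ and obtain a convergent $\PP$-sum. So (c) follows from Lemma \ref{fail}. The final assertion follows from Lemmas \ref{fail} and \ref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Enlarging $\rho$, we may assume that its support is unbounded. Take any $b\ge a$ with $\rho[b,\infty)\le\theta^3/4$, and set
\[
f(x):=\int_{[b,\infty)}\frac{y}{x^++y}\,\rho(\ud y).
\]
This function is positive, non-increasing and at most $\theta^3/4$, and it vanishes at $+\infty$. Suppose that $X_t=x\ge b/\theta$, and write $v=x+y$. On $\{\Delta_t>-\theta x\}$ the integrand changes by $-yv^{-2}\Delta_t/(1+\Delta_t/v)$. We have
\[
g:=\Exp\Big[\frac{\Delta_t^+}{1+\Delta_t^+/v}\,\Big|\,\F_t\Big]\ge\max\Big\{\frac{m_t^+(\theta x)}{1+\theta},\frac{m_t^+(y)}2\Big\},
\]
whereas (\ref{drift}) gives
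\[
\Exp\Big[\frac{\Delta_t^-}{1-\Delta_t^-/v};\,\Delta_t^-<\theta x\,\Big|\,\F_t\Big]
\le\frac{m_t^-(\theta x)}{1-\theta}\le\frac{(1-4\theta)(1+\theta)}{1-\theta}\,g\le(1-2\theta)g .
\]
Also $v\le2y/\theta$ when $y\ge\theta x$. Hence, using (\ref{adm}) in the last step,
\begin{align*}
\Exp[f(X_{t+1})-f(X_t)\mid\F_t]
&\le\frac{\theta^3}4G_t(\theta x)-\theta\int_{[b,\infty)}\frac{y\,m_t^+(y)}{(x+y)^2}\,\rho(\ud y)\\
&\le\frac{\theta^3}4\Big(G_t(\theta x)-\int_{[\theta x,\infty)}h_t\,\ud\rho\Big)\le0 .
\end{align*}
By optional stopping, the probability of reaching $[z,\infty)$ and later falling below $b/\theta$ is at most $f(z)/f(b/\theta)$. Letting $z\to\infty$ shows that $\liminf X_t\ge b/\theta$ a.s.\ on $\{\sup_tX_t=\infty\}$. Now let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
Let $\rho$ be admissible and $\delta\in(0,1)$. Replacing $\xi$ by $\delta\xi^+-\xi^-$ leaves $G_\mu$ unchanged and multiplies $m_\mu^+$ by a factor at least $\delta$. So $\rho/\delta$ is admissible for the new family, which satisfies (D) by Lemma \ref{basic}(ii). By Theorem \ref{main}, $\delta Y_t-\sum_{s<t}\Delta_s^-\to\infty$ a.s. As $\delta$ is arbitrary, $X_t/Y_t\to1$ a.s.

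It remains to prove (\ref{lil}) for $Y_t$. Fix $0<\kappa<c\,\Gamma(2-\alpha)$ and $\gamma>1$. Since $1-e^{-uz}=\int_0^\infty u^2e^{-uy}(z\wedge y)\,\ud y$, for all small $u>0$ we have
\[
\Exp[e^{-u\Delta_t^+}\mid\F_t]\le1-\int_0^\infty u^2e^{-uy}m(y)\,\ud y\le e^{-\kappa u^\alpha}.
\]
Hence $\Pr[Y_t\le z]\le\exp(uz-\kappa tu^\alpha)$. Put $\ell=\gamma\log\log t$, and define $u$ and $z=z_t$ by $\kappa tu^\alpha=\ell/(1-\alpha)$ and $uz=\alpha\ell/(1-\alpha)$. For large $t$ this gives
\[
\Pr[Y_t\le z_t]\le(\log t)^{-\gamma},\qquad z_t=\alpha(1-\alpha)^{(1-\alpha)/\alpha}(\kappa t)^{1/\alpha}\ell^{-(1-\alpha)/\alpha}.
\]
The Borel--Cantelli lemma along $t=\lfloor\gamma^k\rfloor$ and monotonicity of $Y_t$ yield $\liminf Y_t/z_t\ge\gamma^{-1/\alpha}$ a.s. Let $\gamma\downarrow1$ and $\kappa\uparrow c\,\Gamma(2-\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Suppose that $K<\infty$. Then $G_\mu\le Kh^p$ on $[1,\infty)$. The measure $\rho$ with tail $\frac{Kp}{p-1}h^{p-1}$ has $\int_{[y,\infty)}h\,\ud\rho=Kh(y)^p$, so it is admissible and (\ref{drift}) is available. Fix $x>0$ and $n\ge1$, and put $T:=\tau_x\wedge n\ge1$. We bound $\|T\|_p$ uniformly in $n$.

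\emph{Step 1: $T$ in terms of the positive steps.} Since $\Exp[e^{-\Delta_s^+/y}\mid\F_s]\le1-h(y)/2$, we have
\[
\Pr[Y_{2t}-Y_t\le y\mid\F_t]\le e^{1-th(y)/2}.
\]
Fix $\delta>0$ with $e^{1-1/(2\delta)}\le2^{-p-1}$. For $t\ge U(1)/\delta$, take the largest $y$ with $U(y)=\delta t$. On $\{T>2t\}$ we have $Y_{T-1}\ge Y_{2t}-Y_t$, so
\[
\Pr[T>2t]\le\Pr[U(Y_{T-1})>\delta t]+2^{-p-1}\Pr[T>t].
\]
Multiply by $(2t)^p$ and sum over these $t$ of the form $2^k$. As $T$ is bounded, the last term can be absorbed on the left. We obtain
\begin{equation}
\label{good}
\|T\|_p\le C_1\big(1+\|U(Y_{T-1})\|_p\big),
\end{equation}
where $C_1$ depends only on $p$ and $U(1)$.

\emph{Step 2: the positive steps in terms of the large negative steps.} For $b\ge a$ let
\[
W:=\sup_{t\ge0}\sum_{s<t}\big((\Delta_s^-\wedge b)-(1-2\theta)(\Delta_s^+\wedge b)\big).
\]
The summands are bounded and, by (\ref{drift}), have conditional mean at most $-2\theta m(b)<0$. By the Azuma--Hoeffding inequality $W$ has all moments. So does $U(x+W)$, since $U(y)\le U(1)(1+y)$. From $X_{T-1}<x$ we get
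\[
2\theta Y_{T-1}\le x+W+\sum_{s<T}\Delta_s^-\1\{\Delta_s^->b\}.
\]
Put $\eta_s:=U(\Delta_s^-)\1\{\Delta_s^->b\}$ and $A_t:=\sum_{s<t}\eta_s$. Since $U$ is subadditive and $2\theta U(y)\le U(2\theta y)$,
\begin{equation}
\label{subadd}
2\theta\,U(Y_{T-1})\le U(x+W)+A_T .
\end{equation}

\emph{Step 3: closing the estimate.} We have $\Exp[\eta_s^p\mid\F_s]\le K$ and $\Exp[\eta_s\mid\F_s]\le\eps_b:=KU(b)^{1-p}$. With $c_p=p2^{p-1}$, we also have $(A+\eta)^p-A^p\le c_p(A^{p-1}\eta+\eta^p)$. Summing over $s<T$ and using H\"older's inequality,
\[
\|A_T\|_p^p\le c_p\big(\eps_b\|T\|_p\|A_T\|_p^{p-1}+K\|T\|_p\big).
\]
Thus $\|A_T\|_p\le2c_p\eps_b\|T\|_p+(2c_pK\|T\|_p)^{1/p}$. Combining this with (\ref{good}) and (\ref{subadd}),
\[
\|T\|_p\le C_2\big(1+\|U(x+W)\|_p+\eps_b\|T\|_p+\|T\|_p^{1/p}\big),
\]
where $C_2$ depends on neither $b$ nor $n$. Choose $b$ so large that $C_2\eps_b\le1/2$. Since $p>1$, it follows that $\|T\|_p$ is bounded in $n$, and so $\Exp[\tau_x^p]<\infty$.

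\emph{Necessity.} Suppose that $K=\infty$. Then the expectation in (\ref{Kp}) is infinite for some countable mixture of laws in $\PP$. Let $\Delta_0$ have this mixed law, with the component revealed in $\F_0$. On $\{2^k\le\Delta_0^-<2^{k+1}\}$, $k\ge0$, let the later steps be i.i.d.\ with a law $\nu_k\in\PP$ such that $h_{\nu_k}(2^k)\le2h(2^k)$. On $\{\Delta_0^-<1\}$ use any law in $\PP$.

On the $k$th of these events, (\ref{markov}) shows that with conditional probability at least $1/2$ the positive parts of the next $\lfloor U(2^k)/4\rfloor$ steps sum to less than $2^k$. In that case $\tau_1\ge U(2^k)/4\ge U(\Delta_0^-)/8$. Hence $\Exp[\tau_1^p]=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{last}]
For $t\ge1$ the supremum is $Q(t,x)$. Since $U\ge1$, the sum $\sum_{t\ge1}t^{p-1}e^{-\theta^2t/U(y)}$ is at most a constant times $U(y)^p$. So (\ref{upper}) with $\rho=\rho_*$ gives sufficiency.

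Conversely, put $y_0=2\vee6x^-$, and let $y_t$ be the least $y\ge y_0$ with $U(y)\ge24t$. If the series converges, then (\ref{lower}) and boundedness of $J$ give
\[
\int_{[y_0,\infty)}\ \sum_{1\le t\le U(y)/24}t^{p-1}\,\rho_*(\ud y)=\sum_{t\ge1}t^{p-1}J(y_t)<\infty .
\]
As $\rho_*$ is finite, $\int U^p\,\ud\rho_*<\infty$.
\end{proof}

\section{Proofs for Section \ref{sec:appl}}
\label{sec:proofs2}

\begin{proof}[Proof of Corollary \ref{tests}]
In case (i), take $\rho(\ud y)=U(y)\nu(\ud y)$. In case (ii), the function $r:=\sup_\mu G_\mu/m_\mu^+$ is finite and non-increasing on $(0,\infty)$. Take $\rho(\ud z)=2r(z/2)\,\ud z$. For $z\in[y,2y]$ we have $h_\mu(z)\ge m_\mu^+(y)/(2y)$, so $\int_y^{2y}h_\mu\,\ud\rho\ge m_\mu^+(y)r(y)\ge G_\mu(y)$. Now apply Lemma \ref{basic}(ii) and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
In (i) and (iii), let $\PP$ be the set of all laws satisfying the stated bounds.

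(i) Markov's inequality gives $G_\mu(y)/m_\mu^+(y)\le(C/c)\,y^{\alpha-1}/\psi(y)$. Apply Corollary \ref{tests}(ii) and Theorem \ref{speed}.

(ii) Normalize $\psi$ so that $\psi(0)=2$. Let $\nu$ be the law with $\nu(y,\infty)=y^{-\alpha}$ for $y\ge1$, and consider the family
\begin{equation}
\label{example}
\nu_k:=(1-q_k)\nu+q_k\delta_{-2^k},\qquad q_k:=1/\psi(2^k),\quad k\ge0 .
\end{equation}
These laws satisfy (\ref{halpha}) with common constants, as well as (\ref{nondeg}) and $\Exp[\psi(\xi^-)]\le3$. Also $h_{\nu_k}(y)\le y^{-\alpha}/(1-\alpha)$. An admissible $\rho$ would therefore give
\[
\sum_k2^{k\alpha}q_k\le\frac1{1-\alpha}\int\sum_{k:\,2^k\le z}(2^k/z)^\alpha\,\rho(\ud z)<\infty,
\]
and hence $I_\psi<\infty$. So (E) fails, and Theorem \ref{main} supplies the chain.

(iii) Here $U(y)\le y^\alpha/c$ for $y\ge1$, and $\rho(\ud y)=(C\beta/c)y^{\alpha-\beta-1}\ud y$ is admissible. Thus (D) holds, and Theorem \ref{first} applies with $p=\beta/\alpha$. Put $\ell=x\vee t^{1/\alpha}$. In the bound (\ref{upper}) for $Q(t,-x)$ we have $w\le1$, and $w(y)\le\exp(-c'(\ell/y)^\alpha)$ for $1\le y\le\ell$, with $c'>0$. Integration gives the stated estimate.

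For sharpness take (\ref{example}) with $\psi(y)=2+y^\beta$. Then $U(y)\ge(1-\alpha)y^\alpha$, so (\ref{Kp}) fails for $p>\beta/\alpha$. Also (\ref{adm}) gives $J(2^k)\ge q_k/h_{\nu_k}(2^k)\ge\frac{1-\alpha}3\,2^{k(\alpha-\beta)}$. So (\ref{lower}) bounds $Q(t,-x)$ below by a positive multiple of $(1+\ell)^{\alpha-\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{window}]
We have $h_t(y)\ge cy^{-\alpha}$ for $y\ge1$, and before time $\tau_z$ we have $G_t(y)\le Cy^{-\beta(z)}$. The laws with these two properties, together with $\delta_1$, form a family satisfying (D) and (E). Replace all increments from time $\tau_z$ onwards by $1$. Theorem \ref{main} then shows that $\tau_z<\infty$ a.s. Hence $\limsup X_t=+\infty$ a.s.

Put $g(x):=x^{-\beta(x)}$, and suppose first that $\int_1^\infty x^{\alpha-1}g(x)\,\ud x<\infty$. For $1\le x\le v\le2x$ we have $g(v)\ge2^{-\beta(1)}g(x)$, so
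\[
g(x)\le C_1\int_x^{2x}g(v)\,\frac{\ud v}v .
\]
In particular $x^\alpha g(x)\to0$. When $X_t=x\ge8$ we have $G_t(x/8)\le C8^{\beta(1)}g(x)$. So (\ref{adm}) holds at $y=x/8$ if $\rho$ is a large multiple of $v^{\alpha-1}g(v)\,\ud v$. With $\beta'=\beta(x)\wedge\frac{1+\alpha}2$,
\[
m_t^-(x/8)\le1+C\int_0^xv^{-\beta'}\ud v=O\big(xg(x)+x^{(1-\alpha)/2}\big)=o(x^{1-\alpha}).
\]
Thus (\ref{drift}) holds at $y=x/8$ with $\theta=1/8$ for all large $x$. Theorem \ref{local} gives $X_t\to+\infty$ a.s.

Now suppose that the integral diverges, and take $x_0\ge1$ such that $g$ is non-increasing on $[x_0,\infty)$. For $L\ge x_0$ and $t\ge1$, the numbers $g_t:=g(Lt^{1/\alpha})$ have infinite sum. Since $h_t(y)\le C_2y^{-\alpha}$, (\ref{markov}) gives $\Pr[Y_t>Lt^{1/\alpha}]\le C_2L^{-\alpha}$. By Markov's inequality, for every $n$,
\[
\Pr\Big[\sum_{t=1}^ng_t\1\{Y_t\le Lt^{1/\alpha}\}\le\frac12\sum_{t=1}^ng_t\Big]\le2C_2L^{-\alpha}.
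\]
Letting $n\to\infty$ and then $L\to\infty$, we get $\sum_tg(Y_t\vee x_0)=\infty$ a.s. For fixed $z\ge1$ there is $c_z>0$ such that, on $\{X_t>-z\}$,
\[
\Pr[X_{t+1}\le-z\mid\F_t]\ge c(X_t^++z)^{-\beta(X_t)}\ge c_z\,g(X_t\vee x_0)\ge c_z\,g(Y_t\vee x_0).
\]
By the conditional Borel--Cantelli lemma, $X_t\le-z$ infinitely often, a.s. Hence $\liminf X_t=-\infty$ a.s.
\end{proof}

\begin{thebibliography}{99}
\bibitem{dfk} D. Denisov, S. Foss, and D. Korshunov, Tail asymptotics for the supremum of a random walk when the mean is not finite, {\em Queueing Syst.} {\bf 46} (2004) 15--33.
\end{thebibliography}

\end{document}
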